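\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{ass}[thrm]{Assumption}
\newtheorem{rem}[thrm]{Remark}

\title{Lattice gauge fields and diffeomorphism invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

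\begin{abstract}
We classify the diffeomorphism invariant probability measures on the space of generalized connections modulo gauge transformations, for every compact Lie group $G$ and every connected semianalytic manifold $M$ of dimension at least two. The ergodic ones are labelled by a closed subgroup $H$ of $G$, a homomorphism from the fundamental group of the projectivized tangent bundle to $N(H)/H$, and an invariant law of vertex variables at a single point. Every invariant measure is a unique mixture of these. The proof follows an invariant measure through the elementary refinements of a graph, which force it to be built from Haar measures on cosets. It follows that no invariant measure detects knotting or linking, and that the Ashtekar--Lewandowski measure is the only one that is both faithful and ergodic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A lattice gauge field assigns an element of a compact group $G$ to each edge of a graph. If one allows all graphs embedded in a manifold $M$, the configuration spaces form an inverse system, whose limit $\Ab$ is the space of generalized connections. Measures on $\Ab$ take the place of the functional integrals of gauge theory. In theories without a background metric, such as loop quantum gravity, they should be invariant under both gauge transformations and diffeomorphisms.

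In the early 1990s, Ashtekar and Lewandowski constructed such a measure, the \emph{uniform measure} $\mu_0$, out of Haar measures \cite{AL94}. Baez characterized invariant measures as consistent covariant families of measures on graphs, and obtained further examples by placing random variables at the vertices \cite{baez93}. Every invariant measure yields an invariant of links, and much of the motivation came from Chern--Simons theory. Conversely, large families of measures were built from knot invariants, see \cite{AL95}. This work raises two questions: what are all the invariant measures, and how much knot theory can they contain? To our knowledge, no classification has been available.

These papers use analytic curves and diffeomorphisms. Since the work of Lewandowski, Oko\l\'ow, Sahlmann and Thiemann \cite{LOST}, the standard setting has been the \emph{semianalytic} category, in which diffeomorphisms can be localized. The uniqueness theorem of \cite{LOST}, and that of Fleischhack in a related category \cite{fleischhack}, single out $\mu_0$ among the invariant states of an algebra that also contains the electric fluxes. They do not describe the invariant states of the algebra of holonomies itself.

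In this paper, we answer both questions in the semianalytic category. Theorem \ref{thm:main} lists the ergodic invariant measures and shows that every invariant measure is a unique mixture of them. On an edge, each of them has the form
\[
a_e=\xi(j_e)\,u_e\,\xi(j'_e)^{-1}.
\]
Here the $u_e$ are independent and uniform on a closed subgroup $H$, and $j_e,j'_e$ are the jets of the edge at its ends, taken in a covering space. The vertex variables $\xi$ at different points are independent. Thus Baez's construction, extended by a subgroup and a flat twist, gives everything. No invariant measure can tell a link from the unlink (Corollary \ref{cor:knots}), and $\mu_0$ is characterized without any reference to fluxes (Corollary \ref{cor:unique}).

Our starting point is the approach of Arici, Stienstra and van Suijlekom \cite{ASS}, which builds on \cite{baez96}. They control the continuum limit through two elementary refinements, the addition and the subdivision of an edge, and show that Haar measure is compatible with both. We run this argument backwards. After averaging an arbitrary invariant measure over small deformations of an edge, addition of edges gives independence and subdivision gives idempotence, so that Haar measures are forced upon us. The averaging lemma is modelled on Kallenberg's treatment of contractable sequences \cite[Section 1.1]{kallenberg}. Theorems of de Finetti type were applied to planar holonomy fields by Gabriel \cite{gabriel}, under independence and continuity assumptions that we do not make.

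It should be noted that we do not treat the analytic category, where the result is false (Remark \ref{rem:analytic}), nor the smooth webs of \cite{BS}.

This paper is organized as follows. In Section \ref{sec:setup} we recall the configuration space and construct measures on it from cosets. In Section \ref{sec:refinements} we study an invariant measure under elementary refinements. In Section \ref{sec:limit} we pass to the limit, prove the classification and derive its consequences. We finish with an outlook.

\section{The configuration space and its symmetries}
\label{sec:setup}

\noindent
Throughout, $G$ is a compact Lie group, not necessarily connected, and $r\geq1$ is an integer. Measures on compact Hausdorff spaces are Radon measures, and $\Prob(X)$ is the compact convex set of probability measures on $X$. We often use that any intersection of closed sets of full measure has full measure.

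\subsection{Graphs and generalized connections}

A $C^r$ map between open subsets of Euclidean spaces is \emph{semianalytic} if every point has a neighbourhood with the following property: it is partitioned by the signs of finitely many analytic functions, and on each part the map agrees with a map that is analytic on the whole neighbourhood. Piecewise polynomial $C^r$ cutoff functions are examples. The class is closed under sums, products, compositions and inverses of $C^r$ diffeomorphisms \cite[Appendix A]{LOST}.

\begin{ass}
The manifold $M$ is connected, second countable and without boundary, has dimension $d\geq2$, and carries a semianalytic atlas. All charts and diffeomorphisms are semianalytic.
\end{ass}

\noindent
For instance, $M$ may be any connected real analytic manifold of dimension at least two. An \emph{edge} is an oriented embedded arc that is a compact piece of a regular semianalytic curve. In particular it is $C^r$ and has no corners. A \emph{graph} $\Lambda$ is a finite set $\Lambda^1$ of edges that meet only at their endpoints. Any finitely many edges are paths in a common graph \cite{LOST}, so graphs are directed by refinement.

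A refinement is a succession of additions, subdivisions and reversals of edges. On the configuration spaces $G^{\Lambda^1}$ these respectively forget a variable, replace $(a_{e_1},a_{e_2})$ by $a_{e_1}a_{e_2}$, and invert a variable. We put
\[
\Ab:=\varprojlim_\Lambda G^{\Lambda^1}.
\]
The projections to $G^{\Lambda^1}$ are onto, and a point $a\in\Ab$ assigns a holonomy $a_c$ to every path $c$ made of edges. Probability measures on $\Ab$ are the same as consistent families of probability measures on the spaces $G^{\Lambda^1}$. The Haar measures give $\mu_0$.

\subsubsection{Gauge symmetries and diffeomorphisms}
The compact group $\cG=G^M$ acts by $a_e\mapsto g_{s(e)}a_eg_{t(e)}^{-1}$, where $s(e)$ and $t(e)$ are the initial and final points of $e$. We identify measures on $\Ab/\cG$ with gauge invariant measures on $\Ab$. A diffeomorphism acts by $(\varphi a)_e=a_{\varphi^{-1}e}$.

A \emph{box} is a subset $B\subset M$ that is a product of bounded open intervals in a chart defined near $\overline B$. We let $\cD(B)$ be the group of diffeomorphisms with compact support in $B$, and $\cD$ the group generated by all the $\cD(B)$. We shall only assume invariance under $\cD$; larger groups are covered by Remark \ref{rem:larger}.

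A $\cD$-invariant probability measure $\mu$ on $\Ab/\cG$ is \emph{ergodic} if the constants are the only invariant vectors in $L^2(\Ab/\cG,\mu)$, or equivalently if it is an extreme point of the set of such measures. It is \emph{faithful} if it has full support.

\subsection{The groupoid of cosets}

We write convolution in $\Prob(G)$ as a product, identify $g\in G$ with its point mass, and let $\sigma^*$ be the image of $\sigma$ under inversion. The Haar measure of a closed subgroup $H$ is denoted by $\omega_H$. By the theorem of Kawada and It\^o \cite{KI}, every idempotent in $\Prob(G)$ is of this form. Let
\[
\cC:=\{g\,\omega_H : g\in G,\ H\subseteq G\text{ a closed subgroup}\}.
\]
Then $\cC=\{\sigma:\sigma\sigma^*\sigma=\sigma\}$. Indeed, if this equation holds, then $\sigma\sigma^*$ is an idempotent $\omega_K$, so $\sigma$ is left $K$-invariant and is carried by a single coset $Kg$. The other inclusion is clear. In particular, $\cC$ is compact and metrizable.

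The set $\cC$ is a groupoid under convolution. The element $\sigma$ has left unit $\sigma\sigma^*$, right unit $\sigma^*\sigma$ and inverse $\sigma^*$, and $\sigma,\tau$ are composable if $\sigma^*\sigma=\tau\tau^*$. The isotropy group of $\omega_H$ is $N(H)/H$. For a composable pair we have
\begin{equation}
\label{eq:absorb}
g\tau=\sigma\tau=\sigma k\qquad(g\in\supp\sigma,\ k\in\supp\tau).
\end{equation}

\subsection{Coset fields}

Let $\cJ\to M$ be the bundle of $r$-jets of unparametrized, unoriented curves. It fibres over the projectivized tangent bundle $PTM$ with contractible fibres. Let $\tJ$ be its universal cover, with countable deck group
\[
\Pi\simeq\pi_1(PTM),
\]
and let $\tJ_p$ be the part of $\tJ$ over $p\in M$. An edge $e$ traces a continuous path in $\cJ$, its \emph{jet curve}. We denote the initial and final points of a lift of this path to $\tJ$ by $j_e$ and $j'_e$.

Write a box as $I\times V$, with coordinates $(t,x)\in\IR\times\IR^{d-1}$. The jets of curves $x=f(t)$ in this box form an open subset $W\subset\cJ$, which we call a \emph{patch}. Taylor coefficients identify $W$ with the convex set $I\times V\times\IR^{(d-1)r}$, and the patches cover $\cJ$.

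A \emph{$W$-edge} is an edge whose jet curve lies in $W$, that is, a curve $x=f(t)$ traversed in either direction. Any two jets in $W$ with different $t$-coordinates are joined by a $W$-edge: patch together their Taylor polynomials and a constant by means of cutoff functions.

An edge is \emph{short} if it is a segment $[t_0,t_1]\times\{0\}$ in some chart. A $W$-edge is short, because $(t,x)\mapsto(t,x-f(t))$ straightens it. Conversely, a short edge is a $W$-edge for a thin box around it. Every graph can be subdivided into short edges.

\begin{defi}
A \emph{coset field} is a map $y\colon\tJ\times\tJ\to\cC$, not required to be continuous or measurable, such that
\[
y(j,j')\,y(j',j'')=y(j,j''),\qquad y(j',j)=y(j,j')^*,\qquad y(\gamma j,\gamma j')=y(j,j')
\]
for all $j,j',j''\in\tJ$ and $\gamma\in\Pi$. We write $y(e):=y(j_e,j'_e)$, which does not depend on the lift.
\end{defi}

\noindent
Equivalently, a coset field is a functor from the fundamental groupoid of $\cJ$ to $\cC$. Coset fields form a closed subset $\cY$ of $\cC^{\tJ\times\tJ}$. Diffeomorphisms act on $\cY$ through any of their lifts to $\tJ$. The gauge group acts by $y(j,j')\mapsto g_p\,y(j,j')\,g_{p'}^{-1}$ for $j\in\tJ_p$ and $j'\in\tJ_{p'}$.

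\begin{prop}
For $y\in\cY$ there is a unique $\mu_y\in\Prob(\Ab)$ whose image on each $G^{\Lambda^1}$ is $\bigotimes_{e\in\Lambda^1}y(e)$. The map $y\mapsto\mu_y$ is continuous, and it is equivariant under gauge transformations and diffeomorphisms.
\end{prop}

\begin{proof}
We check consistency on elementary refinements. An added edge contributes a probability measure as a factor. If $e$ is subdivided into $e_1e_2$, its jet curve is the concatenation of theirs, so $y(e)=y(e_1)y(e_2)$. Finally, $y(e^{-1})=y(e)^*$. The remaining assertions can be read off on each graph.
\end{proof}

\begin{lem}
\label{lem:copies}
Given short edges $e_1,\dots,e_n$, possibly with repetitions, there are edges $e'_1,\dots,e'_n$ with the following properties.
\begin{enumerate}
\item The edges $e'_i$ and $e_i$ agree near their ends and have homotopic jet curves.
\item The map $a\mapsto(a_{e'_1},\dots,a_{e'_n})$ from $\Ab$ to $G^n$ is onto.
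\item For every $y\in\cY$, it sends $\mu_y$ to $\bigotimes_i y(e_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed inductively. In a chart that straightens $e_i$, add a small bump so that the new edge $e'_i$ passes through a point lying on none of $e_1,\dots,e_n,e'_1,\dots,e'_{i-1}$. This is possible since $d\geq2$. Choose a sub-edge $b_i$ of $e'_i$ that misses all these edges, and take the later bumps small enough to miss $b_i$. Convexity of patches gives (1).

After shrinking the $b_i$, we may assume that they are edges of a graph in which all the $e'_i$ are paths. Then $a_{e'_i}=\alpha_ia_{b_i}\beta_i$, where $\alpha_i$ and $\beta_i$ involve none of the variables $a_{b_k}$. This proves (2). Under $\mu_y$, and conditionally on the other variables, the $a_{e'_i}$ are independent with laws $\alpha_i\,y(b_i)\,\beta_i$. By Equation \eqref{eq:absorb}, these laws are almost surely equal to $y(e'_i)=y(e_i)$.
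\end{proof}

\begin{prop}
\label{prop:injective}
The map $\nu\mapsto\int\mu_y\,\d\nu(y)$ from $\Prob(\cY)$ to $\Prob(\Ab)$ is injective.
\end{prop}

\begin{proof}
Let $\mu$ be the image of $\nu$. For short edges $e_i$ and $F_i\in C(G)$, Lemma \ref{lem:copies} gives
\[
\int_\cY\prod_i y(e_i)(F_i)\,\d\nu(y)=\int_{\Ab}\prod_iF_i(a_{e'_i})\,\d\mu(a).
\]
A path in a patch $W$ is homotopic, with fixed ends, to the concatenation of the jet curves of two $W$-edges. Hence every $y(j,j')$ is a product of values of $y$ on short edges. The functions $y\mapsto y(e)(F)$ therefore separate the points of $\cY$, and the Stone--Weierstrass theorem finishes the proof.
\end{proof}

\section{Refinements of an invariant measure}
\label{sec:refinements}

\noindent
In this section, $\mu$ is any $\cD$-invariant probability measure on $\Ab$. We do not assume gauge invariance. Our aim is to extract a random coset field from $\mu$. Identities between random variables are understood to hold almost surely.

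\subsection{Averaging over a box}

The group $\cD$ acts on $L^2(\mu)$ by unitaries $U_\varphi$, with $U_\varphi F(a_e)=F(a_{\varphi e})$. For a box $B$, let $E_B$ be the orthogonal projection onto the $\cD(B)$-invariant vectors. It is the conditional expectation given the events that are invariant under $\cD(B)$ up to null sets. We have
\[
U_\varphi E_BU_\varphi^{-1}=E_{\varphi B},\qquad E_B=E_BE_{B'}\quad\text{if }B'\subseteq B.
\]

Let $e$ be a short edge. A \emph{test box} for $e$ is a box $B=I\times(-\epsilon,\epsilon)^{d-1}$ in a chart where $e=[t_0,t_1]\times\{0\}$, such that $\overline I\subset(t_0,t_1)$.

\begin{lem}
\label{lem:box}
For $F\in C(G)$, the function $E_BF(a_e)$ is the same for all test boxes $B$ for $e$.
\end{lem}

\begin{proof}
Put $f=F(a_e)$. Let $B$ be a test box, and let $B'\subseteq B$ be any box that meets $e$. We claim that there is a $\varphi\in\cD$ with $\varphi e=e$ and $\varphi B\subseteq B'$.

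Consider the maps that change a single coordinate by
\[
z_i\mapsto z_i+\chi(z')\bigl(u(z_i)-z_i\bigr).
\]
Here $\chi$ is a cutoff function of the other coordinates with $0\leq\chi\leq1$, and $u$ is an increasing piecewise polynomial $C^r$ diffeomorphism of $\IR$ with compact support. These maps are diffeomorphisms, since $1-\chi+\chi u'>0$. Using one of them for each coordinate, all supported in a slightly larger test box, we contract $B$ towards a point of $e\cap B'$. If we take $u(0)=0$ for the transverse coordinates, each of the maps preserves $e$. This proves the claim.

Since $U_\varphi f=f$ and $\varphi B\subseteq B'\subseteq B$, we obtain
\[
\|E_Bf\|=\|E_{\varphi B}f\|\geq\|E_{B'}f\|\geq\|E_Bf\|.
\]
As $E_Bf$ is an orthogonal projection of $E_{B'}f$, the two are equal.

Now let $B_1$ and $B_2$ be test boxes, possibly in different charts. A long and thin test box $B_3$ meets both $B_1\cap e$ and $B_2\cap e$. Comparing with small boxes in $B_1\cap B_3$ and $B_2\cap B_3$ that meet $e$, we find $E_{B_1}f=E_{B_3}f=E_{B_2}f$.
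\end{proof}

\begin{defi}
For a short edge $e$, we let $\sigma(e)$ be the random probability measure on $G$ given by
\[
\sigma(e)(F)=E_BF(a_e)\qquad(F\in C(G)),
\]
where $B$ is any test box. It is a regular conditional distribution of $a_e$.
\end{defi}

\noindent
Clearly $\sigma(e^{-1})=\sigma(e)^*$ and $\sigma(\varphi e)=U_\varphi\sigma(e)$ for $\varphi\in\cD$. It follows that
\begin{equation}
\label{eq:wiggle}
\sigma(\varphi e)=\sigma(e)\qquad\text{if $\varphi\in\cD(B)$ and $B$ is a test box for $e$.}
\end{equation}
Moreover, if a box $B'$ is disjoint from $e$ and from a test box $B$ for $e$, then both $a_e$ and $\sigma(e)$ are $\cD(B')$-invariant. Indeed, $\cD(B')$ fixes $e$ and commutes with $\cD(B)$, hence with $E_B$.

\subsection{Elementary refinements}

We first consider the addition of edges.

\begin{prop}
\label{prop:add}
If $e_1,\dots,e_n$ are short edges that form a graph, then for $F_i\in C(G)$ we have
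\[
\int\prod_iF_i(a_{e_i})\,\d\mu=\int\prod_i\sigma(e_i)(F_i)\,\d\mu.
\]
\end{prop}

\begin{proof}
Choose pairwise disjoint test boxes $B_i$ for the $e_i$, with $B_i$ disjoint from $e_k$ for $k\neq i$. Then $a_{e_k}$ and $\sigma(e_k)$ are $\cD(B_i)$-invariant for $k\ne i$. Applying $E_{B_i}$ to the integrand therefore replaces the $i$-th factor by $\sigma(e_i)(F_i)$ and leaves the other factors and the integral unchanged. We do this for each $i$ in turn.
\end{proof}

\noindent
Subdivision is the step that produces the subgroups.

\begin{prop}
\label{prop:subdivide}
Let a short edge $e$ be subdivided into $e_1e_2$. Then $\sigma(e)$, $\sigma(e_1)$ and $\sigma(e_2)$ belong to $\cC$, the last two are composable, and
\[
\sigma(e)=\sigma(e_1)\sigma(e_2).
\]
\end{prop}

\begin{proof}
In a chart that straightens $e$, choose test boxes $B_1$ for $e_1$ and $B_2$ for $e_2$. They are disjoint, and each is also a test box for $e$. We have $a_e=a_{e_1}a_{e_2}$, where $a_{e_2}$ is $\cD(B_1)$-invariant and $a_{e_1}$ is $\cD(B_2)$-invariant. Computing $\sigma(e)$ once with $B_1$ and once with $B_2$, Lemma \ref{lem:box} gives
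\begin{equation}
\label{eq:two-ways}
\sigma(e)=\sigma(e_1)\,a_{e_2}=a_{e_1}\,\sigma(e_2).
\end{equation}
Both $\sigma(e)$ and $\sigma(e_1)$ are $\cD(B_2)$-invariant. Applying $E_{B_2}$ to the first equality thus yields $\sigma(e)=\sigma(e_1)\sigma(e_2)$.

Now put $\omega:=a_{e_1}^{-1}\sigma(e)a_{e_2}^{-1}$. By Equation \eqref{eq:two-ways},
\[
\sigma(e_1)=a_{e_1}\omega,\qquad\sigma(e_2)=\omega a_{e_2}.
\]
The product formula then reads $\omega=\omega\omega$. Hence $\omega$ is the Haar measure of a random closed subgroup, and all assertions follow.
\end{proof}

\subsection{Deformations of an edge}

Next, we show that $\sigma(e)$ only depends on the homotopy class of the jet curve of $e$. That regular curves are governed by the fundamental group of the bundle of directions is the content of Smale's theorem \cite{smale}. In our situation there is a direct argument.

\begin{lem}
\label{lem:deform}
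Two $W$-edges with the same initial jet and the same final jet have the same value of $\sigma$.
\end{lem}

\begin{proof}
Let the edges be given by $f_0,f_1\colon[t_0,t_1]\to V$. Suppose first that $f_0=f_1$ near both ends, and let $e_s$ be the edge given by $f_s=(1-s)f_0+sf_1$ for $s\in[0,1]$.

Fix $s$ and straighten $e_s$ by $(t,x)\mapsto(t,x-f_s(t))$. Choose a test box $B=I\times(-\epsilon,\epsilon)^{d-1}$ with $\supp(f_1-f_0)\subset I$, and a cutoff function $\chi$ with compact support in $(-\epsilon,\epsilon)^{d-1}$ and $\chi(0)=1$. For $s'$ close to $s$, the map
\[
(t,x)\mapsto\bigl(t,\ x+(s'-s)\chi(x)(f_1(t)-f_0(t))\bigr)
\]
belongs to $\cD(B)$ and sends $e_s$ to $e_{s'}$. By Equation \eqref{eq:wiggle}, $\sigma(e_s)$ is locally constant in $s$, hence constant.

In general, prolong both edges a little at each end by the common Taylor polynomial. This gives $W$-edges $ce_0c'$ and $ce_1c'$ that agree near their ends. By the first case and Proposition \ref{prop:subdivide},
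\[
\sigma(c)\sigma(e_0)\sigma(c')=\sigma(c)\sigma(e_1)\sigma(c').
\]
Both products are composable, so we may cancel in the groupoid $\cC$.
\end{proof}

\begin{prop}
\label{prop:flat}
There is a $\nu\in\Prob(\cY)$ such that, for any short edges $e_1,\dots,e_n$, the law of $(y(e_i))_i$ under $\nu$ is the law of $(\sigma(e_i))_i$ under $\mu$.
\end{prop}

\begin{proof}
We work in the groupoid of $\cC$-valued random variables modulo null sets.

Let $W$ be a patch and $w,w'\in W$. Choose $w_0\in W$ with a smaller $t$-coordinate than both, and $W$-edges $c$ and $c'$ from $w_0$ to $w$ and $w'$. These edges have a common backward prolongation, so $\sigma(c)$ and $\sigma(c')$ have the same left unit by Proposition \ref{prop:subdivide}. We define
\[
\tau_W(w,w'):=\sigma(c)^*\sigma(c').
\]
By Lemma \ref{lem:deform}, this does not depend on $c$ and $c'$. It does not depend on $w_0$ either, as one sees by prolonging backwards to a jet that precedes two given choices. Consequently
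\[
\tau_W(w,w')\tau_W(w',w'')=\tau_W(w,w''),\qquad\tau_W(w',w)=\tau_W(w,w')^*.
\]
If $e$ is a $W$-edge from $w$ to $w'$, then $\tau_W(w,w')=\sigma(e)$. For increasing $t$ this follows by taking $c'=ce$, and for decreasing $t$ by inversion.

Now let $w_*$ lie in two patches $W$ and $W'$. Choose a small $W$-edge, from some jet $w_0$ to $w_*$, whose jet curve lies in $W\cap W'$. For $w$ near $w_*$, modify its final part using the Taylor polynomial of $w$ and a fixed cutoff function. This gives a $C^r$-close edge $c_w$ from $w_0$ to $w$, whose jet curve still lies in $W\cap W'$. Therefore
\[
\tau_W(w_0,w)=\sigma(c_w)=\tau_{W'}(w_0,w),
\]
and $\tau_W(w,w')=\tau_{W'}(w,w')$ for all $w,w'$ near $w_*$.

Given a path in $\cJ$, cut it into pieces that lie in patches and multiply the corresponding values of $\tau_W$. By the previous paragraph and compactness of the path, the result is independent of the choices. Cutting a homotopy into small squares shows that it only depends on the homotopy class with fixed ends. We thus obtain random variables $y(j,j')$, for $j,j'\in\tJ$, that satisfy each defining relation of a coset field almost surely. Moreover $y(e)=\sigma(e)$ for short edges.

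Their finite-dimensional distributions define a probability measure $\nu$ on $\cC^{\tJ\times\tJ}$. Each relation defines a closed set of full measure, so $\nu$ is carried by $\cY$.
\end{proof}

\section{The continuum limit}
\label{sec:limit}

\noindent
We now put the graphs together, first without regard to the gauge group.

\begin{thrm}
\label{thm:cosets}
Every $\cD$-invariant probability measure on $\Ab$ has the form
\[
\mu=\int_\cY\mu_y\,\d\nu(y)
\]
for a unique $\nu\in\Prob(\cY)$. A measure of this form is invariant under a given diffeomorphism or gauge transformation if and only if $\nu$ is. In particular, the $\cD$-invariant probability measures on $\Ab$ and on $\cY$ are in affine bijection.
\end{thrm}

\begin{proof}
Take $\nu$ from Proposition \ref{prop:flat}. By Proposition \ref{prop:add}, the two sides agree on every graph with short edges, and these graphs are cofinal. Uniqueness is Proposition \ref{prop:injective}. The statement on invariance follows from uniqueness and the equivariance of $y\mapsto\mu_y$.
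\end{proof}

\subsection{Gauge symmetries and the classification}

It remains to describe the invariant measures on $\cY$. For this we split a coset field into data attached to the points of $M$.

\begin{defi}
A \emph{type} is a pair $(H,\rho)$ consisting of a closed subgroup $H\subseteq G$ and a homomorphism $\rho\colon\Pi\to N(H)/H$. A \emph{frame} of type $(H,\rho)$ at $p\in M$ is an arbitrary map $\xi\colon\tJ_p\to G/H$ such that
\[
\xi(\gamma j)=\xi(j)\rho(\gamma)^{-1}\qquad(\gamma\in\Pi,\ j\in\tJ_p).
\]
We let $X_p$ be the set of frames of all types at $p$.
\end{defi}

\noindent
We identify $gH$ with $g\omega_H\in\cC$. A map $\xi\colon\tJ_p\to\cC$ is then a frame if and only if, for each $\gamma$, the elements $\xi(\gamma j)$ and $\xi(j)$ have the same left unit and $\xi(\gamma j)^*\xi(j)$ does not depend on $j$. The latter product is $\rho(\gamma)$, and equals $\omega_H$ for $\gamma=1$. Hence $X_p$ is compact in the product topology, and the type is a continuous map from $X_p$ to the metrizable space $\cC^\Pi$.

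Let $Z\subset\prod_pX_p$ be the closed set of families of frames that all have the same type. We view its elements as maps $\xi\colon\tJ\to\cC$. The gauge group acts on $Z$ by left multiplication. The group $G$ acts by $\xi\mapsto\xi k$, which conjugates the type.

\begin{lem}
\label{lem:quotient}
The formula $y(j,j')=\xi(j)\xi(j')^*$ defines a homeomorphism $Z/G\to\cY$.
\end{lem}

\begin{proof}
The formula defines a continuous $G$-invariant map $Z\to\cY$. Fix $j_0\in\tJ$ and let $y\in\cY$. Then $\xi(j):=y(j,j_0)$ is a preimage of $y$, since
\[
\xi(\gamma j)^*\xi(j)=y(j_0,\gamma j)\,y(\gamma j,\gamma j_0)=y(j_0,\gamma j_0)
\]
and $y(\gamma j,\gamma j)=y(j,j)$. Any preimage $\xi'$ satisfies $\xi'(j)=y(j,j_0)\xi'(j_0)$, where $\xi'(j_0)$ has left unit $y(j_0,j_0)$. Thus $\xi'(j_0)=y(j_0,j_0)k$ for some $k\in G$, and $\xi'=\xi k$.
\end{proof}

\noindent
We also need to lift the action of $\cD$. Let $B$ be a box. As $d\geq2$, the set $M\setminus B$ is connected and its fundamental group maps onto that of $M$. Since the fibres of $\cJ$ are connected, the part of $\tJ$ over $M\setminus B$ is connected. Every $\varphi\in\cD(B)$ therefore has a unique lift to $\tJ$ that is the identity over $M\setminus B$. By uniqueness, this lift commutes with $\Pi$.

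Let $\tD$ be the group generated by these lifts. We write $\varphi\in\cD$ for the diffeomorphism underlying $\tilde\varphi\in\tD$. The group $\tD$ acts on $Z$ by composition. This action preserves types, commutes with $G$ and covers the action of $\cD$ on $\cY$.

\begin{lem}
\label{lem:move}
Let $S\subset M$ be finite, let $\tilde\varphi\in\tD$, and suppose that $p,\varphi(p)\notin S$. Then some $\tilde\psi\in\tD$ agrees with $\tilde\varphi$ on $\tJ_p$ and is the identity over $S$.
\end{lem}

\begin{proof}
Suppose that $\tilde\chi\in\tD$ is the identity over $p$ and over $\varphi(p)$. If $\tilde\psi$ solves the problem for $\chi(S)$, then $\tilde\chi^{-1}\tilde\psi\tilde\chi$ solves it for $S$. The complement of a finite set in $M$ is connected. Using small cut-off translations in boxes that avoid $p$ and $\varphi(p)$, we may therefore move the points of $S$, one at a time, into any nonempty open set.

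If $\tilde\varphi$ is a generator coming from $\cD(B)$, we move $S$ out of $B$ and take $\tilde\psi=\tilde\varphi$. If it is a product of generators, we move $S$ off the finitely many successive images of $p$, and apply the previous case to each factor.
\end{proof}

\noindent
We can now define the parameters of the classification. Fix a point $p_0\in M$ and put $X:=X_{p_0}$.

\begin{defi}
\label{def:vertex}
A \emph{vertex law} of type $(H,\rho)$ is a measure $\theta\in\Prob(X)$ that is carried by the frames of this type and is invariant under
\begin{enumerate}
\item the maps $\xi\mapsto g\xi$, for $g\in G$;
\item the maps $\xi\mapsto\xi\circ\tilde\varphi$, for $\tilde\varphi\in\tD$ with $\varphi(p_0)=p_0$.
\end{enumerate}
The vertex laws of all types form a closed subset $\Theta\subset\Prob(X)$, on which $G$ acts by right multiplication.
\end{defi}

\noindent
The group $\cD$ is transitive on $M$, so for each $p$ we can choose $\tau_p\in\tD$ taking $\tJ_{p_0}$ to $\tJ_p$. It transports $\theta\in\Theta$ to a measure $\theta_p$ on $X_p$, which by (2) does not depend on the choice. The product $\bigotimes_p\theta_p$ is carried by $Z$ and is invariant under $\tD$ and $\cG$. Let $\mu^\theta$ be the average of $\mu_y$ over its image in $\cY$.

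Concretely, $\mu^\theta$ is sampled on a graph as follows. Draw independent frames with laws $\theta_p$ at the vertices, draw independent uniform elements $u_e\in H$ for the edges, and set
\begin{equation}
\label{eq:sample}
a_e=\xi(j_e)\,u_e\,\xi(j'_e)^{-1},
\end{equation}
using any representatives of the cosets. The measure $\mu^\theta$ only depends on the class of $\theta$ in $\Theta/G$.

\begin{thrm}
\label{thm:main}
The map
\[
\lambda\mapsto\int_{\Theta/G}\mu^\theta\,\d\lambda(\theta)
\]
is an affine homeomorphism from $\Prob(\Theta/G)$ onto the set of $\cD$-invariant probability measures on $\Ab/\cG$. In particular, the ergodic invariant measures are exactly the $\mu^\theta$, and $\mu^\theta=\mu^{\theta'}$ if and only if $\theta$ and $\theta'$ lie in the same $G$-orbit.
\end{thrm}

\begin{proof}
By Theorem \ref{thm:cosets} and Lemma \ref{lem:quotient}, the $\cD$-invariant probability measures on $\Ab/\cG$ correspond bijectively to the probability measures $\zeta$ on $Z$ that are invariant under $\tD$, $\cG$ and $G$. Fix such a $\zeta$, and consider the $X$-valued random variables
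\[
\eta_p:=\xi\circ\tau_p|_{\tJ_{p_0}}\qquad(p\in M).
\]

Let $S$ be finite, let $p,p'\notin S$, and let $\tilde\varphi\in\tD$ fix $p_0$. Applying Lemma \ref{lem:move} to $\tau_{p'}\tilde\varphi\tau_p^{-1}$ shows that
\begin{equation}
\label{eq:exchange}
\bigl(\eta_p,(\eta_s)_{s\in S}\bigr)\quad\text{and}\quad\bigl(\eta_{p'}\circ\tilde\varphi,(\eta_s)_{s\in S}\bigr)\quad\text{have the same law.}
\end{equation}
Taking $\tilde\varphi=1$, we see that the law of $(\eta_{p_1},\dots,\eta_{p_n})$ is the same for all $n$-tuples of distinct points.

We now use the theorem of Hewitt and Savage \cite{HS}: an exchangeable probability measure on an infinite power of a compact Hausdorff space $X$ is the mixture of the powers of $\theta\in\Prob(X)$ under a unique probability measure on $\Prob(X)$. Let $\tilde\lambda$ be this measure for the family $(\eta_p)$. We claim that it is carried by $\Theta$.

Let $T$ be one of the maps in Definition \ref{def:vertex}. By \eqref{eq:exchange} and gauge invariance, applying $T$ to a single $\eta_p$ does not change the joint law. Hence, for real $F\in C(X)$ and $p\neq q$,
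\begin{align*}
&\int\bigl(\theta(F\circ T)-\theta(F)\bigr)^2\,\d\tilde\lambda(\theta)\\
&\qquad=\int\bigl(F(T\eta_p)-F(\eta_p)\bigr)\bigl(F(T\eta_q)-F(\eta_q)\bigr)\,\d\zeta=0.
\end{align*}
So every $\theta$ in the support of $\tilde\lambda$ is $T$-invariant. Furthermore, $\eta_p$ and $\eta_q$ have the same type. For $\theta$ in the support, the two types therefore agree $\theta\otimes\theta$-almost surely, which means that $\theta$ is carried by a single type. This proves the claim.

Conversely, every $\tilde\lambda\in\Prob(\Theta)$ gives a measure on $Z$ that is invariant under $\tD$ and $\cG$. By uniqueness, this measure is $G$-invariant if and only if $\tilde\lambda$ is. The $G$-invariant probability measures on $\Theta$ are the same as the probability measures on $\Theta/G$. The map in the statement is thus an affine bijection. It is continuous between compact Hausdorff spaces, hence a homeomorphism, and it matches the extreme points.
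\end{proof}

\begin{rem}
Every type occurs: let the values of $\xi$ on representatives of the $\Pi$-orbits be independent and uniform on $G/H$. For $H=G$ there is exactly one vertex law, and it gives $\mu_0$, whose ergodicity was known from \cite{MTV}. For trivial $H$ and $\rho$, Equation \eqref{eq:sample} gives the semianalytic versions of Baez's vertex measures \cite{baez93}.

The twist $\rho$ matters even when $M$ is contractible. Take $M=\IR^2$, so that $\Pi=\mathbb Z$, and take $G=U(1)$, $H=\{1\}$ and $\rho(1)=z$. A closed curve without corners and with rotation number $n$ then has holonomy $z^{2n}$.
\end{rem}

\begin{rem}
\label{rem:larger}
Every diffeomorphism of $M$ normalizes $\cD$, so it permutes the measures $\mu^\theta$ and acts on $\Theta/G$. By Theorem \ref{thm:main}, the measures that are invariant under a larger group, such as the group of all semianalytic diffeomorphisms, correspond exactly to the invariant $\lambda$.
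\end{rem}

\subsection{Knots and the uniform measure}

For a closed subgroup $H$, let $\cY_H$ be the set of coset fields for which $y(j,j)$ is the Haar measure of a conjugate of $H$. This condition does not depend on $j$. The set $\cY_H$ is closed and is invariant under gauge transformations and all diffeomorphisms. A compact Lie group has only countably many conjugacy classes $[H]$ of closed subgroups \cite{palais}, so these sets form a countable partition of $\cY$.

For $\mu$ and $\nu$ as in Theorem \ref{thm:cosets}, we put $c_H:=\nu(\cY_H)$. The set $\cY_G$ is a single point, which gives $\mu_0$. Hence $\mu\geq c_G\mu_0$.

\begin{cor}
\label{cor:knots}
Let $\mu$ be a finite complex $\cD$-invariant measure on $\Ab$.
\begin{enumerate}
\item If corresponding edges of two graphs have jet curves that are homotopic with fixed ends, then $\mu$ induces the same measure on the two configuration spaces. In particular, this measure is unchanged by crossing changes between edges.
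\item Let $d\geq3$. There are absolutely summable numbers $c_H$ such that
\[
\int\prod_{i=1}^n\operatorname{Tr}\pi_i(a_{l_i})\,\d\mu=\sum_{[H]}c_H\prod_{i=1}^n\dim V_i^H
\]
for all finite-dimensional unitary representations $(\pi_i,V_i)$ of $G$ and all disjoint, contractible, embedded semianalytic circles $l_1,\dots,l_n$.
\end{enumerate}
\end{cor}

\begin{proof}
The positive and negative parts of the real and imaginary parts of $\mu$ are invariant, so we may assume that $\mu$ is a probability measure. Part (1) holds for every $\mu_y$, hence for $\mu$.

For (2), the jet curve of $l_i$ lifts to the bundle of oriented jets, which is homotopy equivalent to the sphere bundle of $TM$. For $d\geq3$ this bundle has the same fundamental group as $M$. The jet curve is therefore contractible, and lifts to a loop in $\tJ$ based at some $j_i$. Under $\mu_y$ the holonomies $a_{l_i}$ are independent with laws $y(j_i,j_i)$. If $y\in\cY_H$, the mean of $\operatorname{Tr}\pi_i$ under this law is $\dim V_i^H$.
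\end{proof}

\noindent
In $\IR^3$ or $S^3$, the right-hand side in (2) does not involve the link at all. Thus no invariant measure reproduces the Jones polynomial, or even a linking number, through its Wilson loops.

\begin{cor}
\label{cor:unique}
Let $\cD'$ be any group of diffeomorphisms containing $\cD$, and let $\mu$ be a $\cD'$-invariant probability measure on $\Ab/\cG$.
\begin{enumerate}
\item If $\mu$ is faithful and is ergodic under $\cD'$, then $\mu=\mu_0$.
\item If $G$ is connected and semisimple, then $\mu$ is faithful if and only if $\mu\geq c\mu_0$ for some $c>0$.
\item If $d\geq3$, and the holonomy of one contractible embedded semianalytic circle is Haar distributed, then $\mu=\mu_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:copies} to $k+1$ copies of one short edge $e$, obtaining edges $e'_0,\dots,e'_k$. The continuous map
\[
\Phi\colon\Ab\to G^k,\qquad\Phi(a)=\bigl(a_{e'_i}a_{e'_0}^{-1}\bigr)_{i=1}^k,
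\]
is onto. If $y\in\cY_H$, then $\Phi_*\mu_y$ is carried by the closed set
\[
K_H:=\bigcup_{g\in G}(gHg^{-1})^k.
\]
For $H\neq G$, this set contains no tuple that generates a dense subgroup of $G$.

(1) Restricting $\nu$ to the sets $\cY_H$ writes $\mu$ as a countable sum of $\cD'$-invariant measures on $\Ab/\cG$. By ergodicity, each nonzero term is proportional to $\mu$. So $\Phi_*\mu$ is carried by $K_H$ for any $H$ with $c_H>0$. A compact Lie group has a dense subgroup with finitely many generators, and we take $k$ to be their number. Faithfulness gives $K_H=G^k$, which forces $H=G$. Hence $c_G=1$.

(2) For such $G$, the pairs that generate a dense subgroup form a nonempty open subset of $G^2$ \cite{field}. Take $k=2$. If $\mu$ is faithful, then $\Phi_*\mu$ charges this set, so $c_G>0$. The converse holds because $\mu_0$ is faithful.

(3) By Corollary \ref{cor:knots}, we have $\sum_{[H]}c_H\dim V^H=0$ for every nontrivial irreducible representation $V$, and here $c_H\geq0$. If $H\neq G$, then $L^2(G/H)$ contains such a representation, for which $V^H\neq0$. Hence $c_H=0$.
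\end{proof}

\begin{rem}
\label{rem:analytic}
Local deformations are essential. Suppose that edges and diffeomorphisms are analytic, and attach to each knot type a continuous probability density $w$ on $G$ that is invariant under conjugation and inversion. On a graph, multiply Haar measure by $\prod_lw_{[l]}(a_l)$, where $l$ runs over the embedded analytic circles in the graph. Distinct analytic circles share no edge, so these measures are consistent. The limit is invariant and detects knots, in the spirit of the examples in \cite{AL95}. Corollary \ref{cor:knots} shows that nothing of this kind survives in the semianalytic category.
\end{rem}

\subsection{Outlook}

Theorem \ref{thm:main} reduces an invariant measure to a subgroup, a monodromy and a random field on the jets at one point. The last ingredient is a genuine free parameter. For instance, let $M=\IR^d$ and $r=1$, and take $H$ and $\rho$ trivial. Every $G$-valued random field on projective space whose law is invariant under projective transformations and under left multiplication is then a vertex law.

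Each $\mu^\theta$ is a consistent family of measures on the spaces $G^{\Lambda^1}$. After passing to the supports, it can therefore replace Haar measure in the direct systems of Hilbert spaces and pair groupoid C$^*$-algebras of \cite{ASS}. It would be interesting to know which of these systems carry a compatible electric Hamiltonian, and which vertex laws extend to the smooth webs of \cite{BS}. We have not addressed these questions here.

\end{document}
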